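\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\def\reg{\operatorname{reg}}
\def\vol{\operatorname{vol}}
\def\mfr{{\mathfrak m}}
\def\Zset{{\mathbb Z}}
\def\Nset{{\mathbb N}}
\def\Rset{{\mathbb R}}
\def\Ncal{{\mathcal N}}
\def\Scal{{\mathcal S}}
\def\Vcal{{\mathcal V}}
\def\Xcal{{\mathcal X}}
\def\Ycal{{\mathcal Y}}

\begin{document}

\title{\textsc{A L'vovsky-type bound on Castelnuovo--Mumford regularity of toric varieties and application to sumsets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
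\maketitle

\begin{abstract}
L'vovsky (1996) bounded the regularity of a projective monomial curve by its largest gaps, whatever its degree. We prove a theorem of this kind for all projective toric varieties. Let $X$ be defined by a finite set $A\subset\Zset^n$ with convex hull $P$. Let $\gamma$ be the least volume of a convex body $\Gamma$ such that $A+\Gamma$ is convex; for a curve, $\gamma$ is the largest gap plus one. We show that the coordinate ring of $X$ has regularity less than $2(n+1)\gamma$ if $P$ is a simplex, and less than $(n+1)(n+2)\kappa\gamma$ in general, where $\kappa$ depends only on the shape of $P$ and not on its size. Both bounds are optimal up to a factor depending only on $n$. The proof is combinatorial and needs no assumption on the singularities of $X$. The same bounds hold for the thresholds after which the sumsets $hA$ have their eventual size and structure.
\end{abstract}

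\section{Introduction}\label{Intr}

Let $K$ be a field and let $A\subset \Zset^n$ be a finite set whose differences generate $\Zset^n$. It defines an $n$-dimensional projective toric variety $X$, not necessarily normal. The coordinate ring of $X$ is $K[S]$, where $S\subset\Zset^{n+1}$ is the semigroup generated by $A\times\{1\}$. We have $\reg(X)=\reg(K[S])+1$ and $\deg(X)=n!\vol(P)$, where $P$ is the convex hull of $A$.

For a monomial curve, where $A=\{a_0<\cdots<a_k\}$, two kinds of bounds are known. By Gruson, Lazarsfeld and Peskine \cite{GLP}, $\reg(K[S])$ is at most one more than the sum of all gaps $a_{i+1}-a_i-1$. By L'vovsky \cite{Lv},
$$\reg(K[S])\le \lambda_{\max}+\lambda_{\mathrm{sl}}+1,$$
where $\lambda_{\max}$ and $\lambda_{\mathrm{sl}}$ are the two largest gaps. The second bound does not grow with the degree: only a large hole in $A$ can cause large regularity. Thomas \cite{Th} proved its consequence for the degrees of the defining equations combinatorially. Hoa and Tien \cite{HT} recently improved L'vovsky's bound for several classes of curves, showed that it also bounds the sumsets regularity, and asked for a combinatorial proof.

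In higher dimension the work so far has concentrated on bounds of the first kind. The Eisenbud--Goto conjecture fails in general \cite{MP}, but it is known for toric varieties of codimension two \cite{PS} and for several classes of simplicial ones \cite{HH,HS,GGG}. General bounds for toric varieties are given in \cite{PS,CH}, and for the related sumset thresholds in \cite{CG,GSW,GSmW}. All of them grow with the size of $P$. To our knowledge, no analogue of L'vovsky's bound was known for $n\ge2$. The aim of this paper is to provide one.

A set $A\subset\Zset$ has all gaps at most $\lambda$ if and only if $A+[0,\lambda+1]$ is a real interval. We therefore measure the holes of $A\subset \Zset^n$ by the \emph{gap volume}
$$\gamma(A):=\inf\{\vol(\Gamma)\mid \Gamma\subset\Rset^n \text{ is a convex body and } A+\Gamma \text{ is convex}\}.$$
Our main result, Theorem \ref{Main}, gives
$$\reg(K[S])<\begin{cases}2(n+1)\,\gamma(A)&\text{if $P$ is a simplex},\\ (n+1)(n+2)\,\kappa(P)\,\gamma(A)&\text{in general.}\end{cases}$$
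Here $\kappa(P)$ is the largest ratio between two non-zero distances from vertices of $P$ to the hyperplane of one facet. It does not change when $P$ is dilated. This factor is invisible for curves, but it is necessary for $n\ge 2$: the regularity can be at least $\kappa(P)\gamma(A)/3$ (Example \ref{Ex1}). The theorem holds more generally with $\gamma(A)$ replaced by the number of $K[S]$-generators of any non-zero monomial ideal of the normalization of $K[S]$.

For instance, let $P=DP_0$ be a dilate of a fixed polytope, and assume that $A$ is $\rho$-dense in every face of $P$. Then the degree of $X$ has order $D^n$, while its regularity is $O(\rho^n)$ independently of $D$ (Corollary \ref{CorDense}). The exponent $n$ is optimal (Example \ref{Ex2}). We also obtain a bound in terms of Schneider's non-convexity index which does not involve $\kappa(P)$ (Corollary \ref{CorSch}). The dimensional constants are not sharp. For $n=1$ we get $\reg(K[S])<4(\lambda_{\max}+1)$, so we recover L'vovsky's bound only up to a constant factor. We do not settle the toric Eisenbud--Goto conjecture.

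The idea of using a module with few generators comes from \cite{GLP}, on which \cite{Lv} is based. There it is combined with an Eagon--Northcott complex, and the argument uses that $X$ has dimension one. We proceed differently. The module is used only to show that an element of $S$ which lies far enough in the direction of a vertex $v$ of $P$ has $v$ as a summand. A topological argument then shows that this property alone controls all local cohomology modules.

The paper is organized as follows. In Section \ref{Gaps} we introduce and compare the invariants which measure gaps. In Section \ref{Locoh} we prove a vanishing theorem for local cohomology (Theorem \ref{Van}). The regularity bounds are proved in Section \ref{Breg}. Section \ref{Appl} contains the examples and the application to sumsets (Proposition \ref{Sumset}).

\section{Gap volume and gap number}\label{Gaps}

In this section we fix the notation and estimate the gap volume in two situations. We denote the non-negative integers by $\Nset$, and $\vol$ is the Lebesgue measure. The $h$-fold sumset of $A$ is $hA$. For a convex set $P$ and a real number $t\ge0$, $tP$ is the dilate of $P$.

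When working with $S$, we identify $a\in \Rset^n$ with $(a,1)\in\Rset^{n+1}$, and we call the last coordinate of $b\in\Rset^{n+1}$ its degree $\deg(b)$. Let $C$ be the real cone spanned by $P$, and let $\overline S:=C\cap\Zset^{n+1}$. Then $K[\overline S]$ is the normalization of $K[S]$.

\begin{Definition}
A \emph{gap set} of $A$ is a non-empty finite set $W\subset\Rset^{n+1}$ such that $W+\overline S=W+S$. The \emph{gap number} $\mu(A)$ is the least cardinality of a gap set.
\end{Definition}

\begin{Remark}\label{Ideal}
The exponents of monomial $K[S]$-generators of a non-zero monomial ideal of $K[\overline S]$ form a gap set. So gap sets exist, and $\mu(A)$ is at most the number of $K[S]$-generators of any such ideal. One may take $K[\overline S]$ itself, the conductor, or the canonical ideal of $K[\overline S]$. In particular $\mu(A)=1$ if $K[S]$ is normal.
\end{Remark}

For a convex body $\Gamma$, the set $A+\Gamma$ is convex if and only if
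\begin{equation}\label{EG}
A+\Gamma=P+\Gamma.
\end{equation}
This says that any sequence of points of $P$ can be rounded to points of $A$ so that the accumulated error stays in $\Gamma$. Sets of this kind appear as invariant regions in the theory of error diffusion, see \cite{AKM}. For $n=1$ we have $\gamma(A)=\lambda_{\max}+1$.

\begin{Lemma}\label{MuGamma}
$\mu(A)\le\gamma(A)$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ satisfy (\ref{EG}). By induction, $hA+\Gamma=hP+\Gamma$ for all $h\in\Nset$. For large $h$ this set contains a unit cube, whence $\Zset^n+\Gamma=\Rset^n$. Thus $W_x:=\Gamma\cap(x+\Zset^n)$ is non-empty for every $x\in\Rset^n$. The average of $\sharp W_x$ over $x\in[0,1)^n$ is $\vol(\Gamma)$, so we can choose $x$ with $\sharp W_x\le\vol(\Gamma)$.

Let $z\in W_x$ and $q\in hP\cap\Zset^n$. Then $z+q=z'+q'$ with $z'\in\Gamma$ and $q'\in hA$. Since $z'-z\in\Zset^n$, we have $z'\in W_x$. Hence $W_x\times\{0\}$ is a gap set.
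\end{proof}

We say that $A$ is \emph{$\rho$-dense} in $P$ if for every face $F$ of $P$, including $P$ itself, every point of $F$ is at Euclidean distance at most $\rho$ from $A\cap F$.

\begin{Lemma}\label{Dense}
For every $n$-dimensional polytope $P_0\subset\Rset^n$ there is a constant $c(P_0)$ with the following property. If $P=DP_0$ for some $D>0$ and $A$ is $\rho$-dense in $P$, then $A+c(P_0)\rho P_0$ is convex. In particular $\gamma(A)\le c(P_0)^n\vol(P_0)\rho^n$.
\end{Lemma}

\begin{proof}
Choose a point $p_F$ in the relative interior of each non-empty face $F$ of $P_0$. Choose $r>0$ such that each $F$ contains the ball of radius $r$ around $p_F$ in its affine hull. Put $c(P_0):=(n+1)/r$, $s:=\rho/r$ and $t:=(n+1)s$.

Let $y\in P+tP_0=(D+t)P_0$. Using the barycentric subdivision of $P_0$ with vertices $p_F$, we write $y=\sum_{i=0}^nc_ip_{F_i}$, where $F_0\subset\cdots\subset F_n$, $c_i\ge0$ and $\sum c_i=D+t$. There are real numbers $t_i$ with
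$$\min\{c_i,s\}\le t_i\le c_i\quad\text{and}\quad \sum t_i=t.$$
Let $j$ be the largest index with $t_j<c_j$. Then $t_j\ge s$, and the point $x:=\sum(c_i-t_i)p_{F_i}$ lies in the face $DF_j$ of $P$. Take $a\in A\cap DF_j$ with $|x-a|\le\rho$. Then $p_{F_j}+(x-a)/t_j\in F_j$, and therefore
$$y-a=\sum_{i\ne j}t_ip_{F_i}+t_j\Big(p_{F_j}+\frac{x-a}{t_j}\Big)\in tP_0.\qedhere$$
\end{proof}

For a facet $G$ of $P$, let $\ell_G$ be the primitive integral linear form on $\Rset^{n+1}$ which vanishes on $G$ and is non-negative on $C$. We set
$$\kappa(P):=\max\Big\{\frac{\ell_G(w)}{\ell_G(v)}\ \Big|\ G\text{ is a facet of }P,\ \ v,w\text{ are vertices of }P,\ \ v\notin G\Big\}.$$
This is the invariant $\kappa$ of Granville, Smith and Walker \cite{GSmW}, taken for the vertex set of $P$ instead of $A$. It is preserved by all invertible real affine maps. It equals $1$ for simplices and for products of simplices.

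Schneider \cite{Sc} defined the non-convexity index $\varepsilon(A)$ as the least $\varepsilon\ge0$ such that $A+\varepsilon P$ is convex, and he proved that $\varepsilon(A)\le n$. Put
$$\Lambda(A):=\varepsilon(A)^n\vol(P)=\frac{\varepsilon(A)^n}{n!}\deg(X).$$
For $n=1$ this is again $\lambda_{\max}+1$. It controls both $\gamma(A)$ and $\kappa(P)$.

\begin{Lemma}\label{Sch}
$\gamma(A)\le\Lambda(A)$ and $\kappa(P)\le n\Lambda(A)$.
\end{Lemma}

\begin{proof}
The first inequality is clear. Let $\varepsilon:=\varepsilon(A)$. Taking faces in $A+\varepsilon P=P+\varepsilon P$, we get
\begin{equation}\label{EFace}
(A\cap F)+\varepsilon F=F+\varepsilon F
\end{equation}
for every face $F$ of $P$. Fix a facet $G$. Among the vertices outside $G$, let $v$ minimize and let $w$ maximize $\ell_G$.

Since $v$ does not minimize $\ell_G$ on $P$, some edge $E$ joins $v$ to a vertex with a smaller value of $\ell_G$. That vertex lies in $G$. By (\ref{EFace}) for $E$, the values of $\ell_G$ at consecutive points of $A\cap E$ differ by at most $\varepsilon\ell_G(v)$. They are distinct integers, so $\varepsilon\ell_G(v)\ge1$.

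By (\ref{EFace}) for $G$ and the proof of Lemma \ref{MuGamma}, the lattice translates of $\varepsilon G$ cover its affine hull. Hence $\varepsilon^{n-1}\vol'(G)\ge1$, where $\vol'$ is the measure on the affine hull of $G$ for which the lattice has covolume one. Since $P$ contains the pyramid over $G$ with apex $w$,
$$\Lambda(A)\ge\frac{\varepsilon^n\vol'(G)\,\ell_G(w)}{n}\ge\frac{\varepsilon\ell_G(w)}{n}\ge\frac{\ell_G(w)}{n\,\ell_G(v)}.\qedhere$$
\end{proof}

\section{Local cohomology modules of a toric variety}\label{Locoh}

Let $\mfr$ be the maximal homogeneous ideal of $K[S]$. In this section we reduce the vanishing of all modules $H^i_\mfr(K[S])$ in high degrees to the following property of $S$.

\begin{Definition}
A real number $M\ge1$ is a \emph{saturation bound} of $S$ if for every vertex $v$ of $P$,
$$b\in S\ \text{ and }\ b-Mv\in C\quad\Longrightarrow\quad b-v\in S.$$
\end{Definition}

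If $M$ is a saturation bound, $b\in\Zset^{n+1}$ and $t\in\Nset$, then
\begin{equation}\label{EPeel}
b+tv\in S\ \text{ and }\ b-Mv\in C\quad\Longrightarrow\quad b\in S.
\end{equation}
To see this, apply the definition successively to $b+tv,\ b+(t-1)v,\ldots,\ b+v$.

In this section both $\emptyset$ and $P$ count as faces of $P$. For a face $F$, let $C_F$ be the cone and $\Rset F$ the linear space spanned by $F$, and put $S_F:=S+\Zset(A\cap F)$. For $F=\emptyset$ these are $\{0\}$, $\{0\}$ and $S$. The Ishida complex has the terms $\bigoplus_{\dim F=i-1}K[S_F]$ for $0\le i\le n+1$. Its maps are the inclusions multiplied by the incidence signs of $P$. Its $i$-th cohomology is $H^i_\mfr(K[S])$, see \cite{Is} or \cite[Theorem 6.2.5]{BH}; compare also \cite{TH}.

We describe its graded pieces. Let $\Xcal$ be a family of faces which contains every face lying between two of its members. Denote by $L(\Xcal)$ the subquotient with basis $\Xcal$ of the augmented cellular cochain complex of $P$ over $K$. We call $\Xcal$ \emph{acyclic} if $L(\Xcal)$ is exact. The empty family is acyclic. If $\Ycal$ and $\Ycal'$ are downward closed subfamilies of $\Xcal$, there are exact sequences
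\begin{gather}
0\to L(\Xcal\setminus\Ycal)\to L(\Xcal)\to L(\Ycal)\to0,\label{ES1}\\
0\to L(\Ycal\cup\Ycal')\to L(\Ycal)\oplus L(\Ycal')\to L(\Ycal\cap\Ycal')\to0.\label{ES2}
\end{gather}
Fix $b\in\Zset^{n+1}$ and consider the upward closed families
$$\Scal:=\{F\mid b\in S_F\}\ \subseteq\ \Ncal:=\{F\mid b\in C+\Rset F\}.$$
The Ishida complex gives
\begin{equation}\label{EIsh}
H^i_\mfr(K[S])_b\cong H^i(L(\Scal)).
\end{equation}
For a face $G$, put $\Ncal_G:=\{F\in\Ncal\mid F\subseteq G\}$. The family $\Scal$ depends on the arithmetic of $S$, but the families $\Ncal_G$ depend only on convex geometry. We will show that $\Ncal\setminus\Scal$ is a union of acyclic families $\Ncal_G$.

The first lemma extends the familiar fact that the part of a polytope visible from an outside point is contractible.

\begin{Lemma}\label{Vis}
Let $G$ be a non-empty face of $P$, and let $Z$ be a non-empty polytope in the affine hull of $G$. Then the family
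$\Xcal:=\{F\subseteq G\mid Z\cap(C_G+\Rset F)\ne\emptyset\}$
is acyclic.
\end{Lemma}

\begin{proof}
The family of all faces of $G$ is acyclic, because $G$ is contractible. If $Z\cap G\ne\emptyset$, this family is $\Xcal$. Assume that $Z\cap G=\emptyset$. The faces of $G$ outside $\Xcal$ form a polyhedral complex $\Vcal$ containing $\emptyset$. By (\ref{ES1}), it suffices to show that their union $|\Vcal|$ is non-empty and contractible.

Let $\Omega$ be the set of linear forms $\ell$ on $\Rset G$ with $\max_Z\ell<\min_G\ell$. It is convex and non-empty. For a non-empty face $F$ of $G$, let $N_F$ be the polyhedral cone of those forms which attain their minimum over $G$ at all points of $F$. We claim that
$$F\in\Vcal\iff\Omega\cap N_F\neq\emptyset.$$
If $F\in\Vcal$, there is a form which is negative on $Z$ and non-negative on the closed cone $C_G+\Rset F$. It vanishes on $F$, so it lies in $\Omega\cap N_F$. Conversely, if $\ell\in\Omega\cap N_F$, then $\ell-(\min_G\ell)\deg$ is negative on $Z$ and non-negative on $C_G+\Rset F$. This proves the claim.

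Choose a polytope $\Omega_0\subset\Omega$ which meets every non-empty set $\Omega\cap N_F$. It is covered by the polytopes $\Omega_0\cap N_v$, where $v$ runs over the vertices in $\Vcal$. We have $N_{v_1}\cap\cdots\cap N_{v_r}=N_F$, where $F$ is the smallest face containing $v_1,\ldots,v_r$. So the nerve $\Delta$ of this cover consists of the sets of vertices which lie in a common face of $\Vcal$. By the nerve theorem \cite[Section 10]{Bj}, $\Delta$ is contractible.

On the other hand, $|\Vcal|$ is covered by the open stars of its vertices. The intersection of the open stars of $v_1,\ldots,v_r$ is the union of the relative interiors of the faces in $\Vcal$ containing $F$. It is empty if $F\notin\Vcal$, and star-shaped otherwise. So this cover also has the nerve $\Delta$, and $|\Vcal|$ is contractible.
\end{proof}

For the rest of this section, let $M$ be a saturation bound of $S$ and assume that $\deg(b)\ge(n+1)M$. We call a face $G\in\Ncal$ \emph{closed} if it contains every vertex $v$ of $P$ with $b-Mv\in C+\Rset G$. Clearly $P$ is closed.

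\begin{Lemma}\label{Closed}
\begin{enumerate}[\((i)\)]
\item If $G$ and $G'$ are closed and $G\cap G'\in\Ncal$, then $G\cap G'$ is closed.
\item If $G$ is closed, then $\Ncal_G$ is acyclic.
\item Every maximal element of $\Ncal\setminus\Scal$ is closed.
\end{enumerate}
\end{Lemma}

\begin{proof}
\begin{enumerate}[\((i)\)]
\item If $b-Mv\in C+\Rset(G\cap G')$, then $v$ lies in both $G$ and $G'$.

\item Let $Y$ be the set of non-negative real combinations $y$ of the vertices outside $G$ such that $b-y\in\Rset G$. It is a polyhedron, and it is non-empty because $G\in\Ncal$. By Carath\'eodory's theorem, each $y\in Y$ is a non-negative combination of at most $n+1$ vertices $v\notin G$. Every coefficient is less than $M$, since otherwise $b-Mv\in C+\Rset G$. Hence
$$\deg(y)<(n+1)M\le\deg(b)\quad\text{for all }y\in Y.$$
Thus $b-Y$ is a polytope in $\Rset G$ whose points have positive degree. In particular $G\ne\emptyset$. Scaling every point of $b-Y$ to degree one, we obtain a polytope $Z$ in the affine hull of $G$.

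The cone $C$ is the sum of $C_G$ and the cone spanned by the vertices outside $G$. So for a face $F\subseteq G$, we have $b\in C+\Rset F$ if and only if $b-Y$ meets $C_G+\Rset F$. This holds if and only if $Z$ meets $C_G+\Rset F$. Now apply Lemma \ref{Vis}.

\item Let $F$ be a maximal element of $\Ncal\setminus\Scal$. Suppose that $b-Mv\in C+\Rset F$ for a vertex $v\notin F$. Let $F'$ be the smallest face containing $F$ and $v$. Then $F'\in\Ncal$, so $F'\in\Scal$ by maximality.

Put $u:=\sum_{a\in A\cap F}a$, which is $0$ if $F=\emptyset$. The point $u+v$ lies in the relative interior of $C_{F'}$. Hence a multiple of it is a combination of all elements of $A\cap F'$ with positive integer coefficients. Since $b\in S_{F'}$, we get $b+tu+tv\in S$ for all large $t\in\Nset$. Since $b-Mv\in C+\Rset F$, we also have $b+tu-Mv\in C$ for all large $t$. By (\ref{EPeel}), $b+tu\in S$. Thus $F\in\Scal$, a contradiction.\qedhere
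\end{enumerate}
\end{proof}

\begin{Theorem}\label{Van}
If $M$ is a saturation bound of $S$, then $H^i_\mfr(K[S])_b=0$ for all $i$ and all $b\in\Zset^{n+1}$ with $\deg(b)\ge(n+1)M$.
\end{Theorem}

\begin{proof}
We first show by induction on $r$ that $\Ncal_{G_1}\cup\cdots\cup\Ncal_{G_r}$ is acyclic for all closed faces $G_1,\ldots,G_r$. This is trivial for $r=0$. For $r\ge1$, put $\Ycal:=\bigcup_{i<r}\Ncal_{G_i}$. Then
$$\Ycal\cap\Ncal_{G_r}=\bigcup_{i<r}\Ncal_{G_i\cap G_r}.$$
If $G_i\cap G_r\notin\Ncal$, the corresponding family is empty. Otherwise $G_i\cap G_r$ is closed by Lemma \ref{Closed}\((i)\). Hence $\Ycal$ and $\Ycal\cap\Ncal_{G_r}$ are acyclic by induction. By Lemma \ref{Closed}\((ii)\) and (\ref{ES2}), so is $\Ycal\cup\Ncal_{G_r}$.

The family $\Ncal\setminus\Scal$ is downward closed in $\Ncal$. So it is the union of the families $\Ncal_G$, where $G$ runs over its maximal elements. By Lemma \ref{Closed}\((iii)\) and the previous paragraph, it is acyclic. The family $\Ncal=\Ncal_P$ is acyclic as well. By (\ref{ES1}), $\Scal$ is acyclic, and the statement follows from (\ref{EIsh}).
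\end{proof}

\section{Bounding the regularity in terms of gaps}\label{Breg}

Recall that
$$\reg(K[S])=\max\{\deg(b)+i\mid H^i_\mfr(K[S])_b\ne0,\ 0\le i\le n+1\}.$$
By Theorem \ref{Van}, it remains to find a small saturation bound. Put
$$\theta(P):=\begin{cases}2&\text{if $P$ is a simplex},\\ 1+(n+1)\kappa(P)&\text{otherwise.}\end{cases}$$
Then $2\le\theta(P)\le(n+2)\kappa(P)$. We first cut an element of $S$ into pieces, each of which lies in $v+C$. The rounding step is the standard one from discrepancy theory, as in \cite{BF}.

\begin{Lemma}\label{Blocks}
Let $v$ be a vertex of $P$, let $m\ge1$ be an integer, and put $t:=1+(m-1)\theta(P)$. If $b\in S$ and $b-tv\in C$, then $b=q_1+\cdots+q_m$, where $q_j\in S$ and $q_j-v\in C$ for all $j$.
\end{Lemma}

\begin{proof}
Let $\mathcal H$ be the set of forms $\ell_G/\ell_G(v)$, where $G$ runs over the facets not containing $v$. For $x\in C$ and $s\ge0$, we have $x-sv\in C$ if and only if $\ell(x)\ge s$ for all $\ell\in\mathcal H$. Moreover $0\le\ell(a)\le\kappa(P)$ for all $a\in A$ and $\ell\in\mathcal H$.

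The case $m=1$ is trivial. Let $m\ge2$ and write $b=a_1+\cdots+a_N$ with $a_i\in A$. By induction on $m$, it suffices to find a subsum $q$ such that
\begin{equation}\label{EBl}
\ell(q)\ge1\quad\text{and}\quad\ell(b-q)\ge t-\theta(P)\qquad\text{for all }\ell\in\mathcal H.
\end{equation}

If $P$ is a simplex, then $\mathcal H$ consists of one form $\ell$, and $\ell\le1$ on $A$. The shortest initial subsum $q$ with $\ell(q)\ge1$ has $\ell(q)<2$, which gives (\ref{EBl}).

In the general case, consider the polytope
$$\Big\{x\in[0,1]^N\ \Big|\ \sum x_ia_i=b/t\Big\}.$$
It contains $(1/t,\ldots,1/t)$ and is cut out of the cube by $n+1$ equations. So a vertex $x$ of it has at most $n+1$ coordinates different from $0$ and $1$. Let $q$ be the sum of those $a_i$ for which $x_i>0$. For all $\ell\in\mathcal H$,
$$1\le\ell(b)/t\le\ell(q)\le\ell(b)/t+(n+1)\kappa(P).$$
Hence $\ell(b-q)\ge(1-1/t)\ell(b)-(n+1)\kappa(P)\ge t-\theta(P)$, as required.
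\end{proof}

The next argument is a monomial form of the determinant trick.

\begin{Lemma}\label{Cycle}
The number $M:=1+(\mu(A)-1)\theta(P)$ is a saturation bound of $S$.
\end{Lemma}

\begin{proof}
Let $W$ be a gap set with $\mu(A)$ elements. Let $v$ be a vertex of $P$, and let $b\in S$ with $b-Mv\in C$. By Lemma \ref{Blocks}, we can write $b=\sum_{z\in W}q_z$ with $q_z\in S$ and $q_z-v\in\overline S$. Since $W+\overline S=W+S$, for every $z\in W$ there are $\varphi(z)\in W$ and $r_z\in S$ such that
$$z+q_z-v=\varphi(z)+r_z.$$
As $W$ is finite and non-empty, the map $\varphi$ permutes some non-empty subset $W'\subseteq W$. Summing the above equalities over $W'$, we get $\sum_{z\in W'}q_z=\sum_{z\in W'}(v+r_z)$. Therefore
$$b-v=(\sharp W'-1)v+\sum_{z\in W'}r_z+\sum_{z\in W\setminus W'}q_z\in S.\qedhere$$
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{Main}
Let $A\subset\Zset^n$ be any finite set whose differences generate $\Zset^n$. Then, over every field $K$,
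$$\reg(K[S])<(n+1)\,\theta(P)\,\mu(A)\le(n+1)\,\theta(P)\,\gamma(A).$$
In particular,
\begin{enumerate}[\((i)\)]
\item $\reg(K[S])<2(n+1)\gamma(A)$ if $P$ is a simplex;
\item $\reg(K[S])<(n+1)(n+2)\kappa(P)\gamma(A)$ in general.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $M$ be as in Lemma \ref{Cycle}. By Theorem \ref{Van}, $\reg(K[S])<(n+1)(M+1)$. Since $\theta(P)\ge2$, we have $M+1\le\theta(P)\mu(A)$. The second inequality is Lemma \ref{MuGamma}.
\end{proof}

The toric ideal of $A$ is generated in degrees at most $\reg(K[S])+1$. So Theorem \ref{Main} also extends the result of \cite{Th} to all dimensions, up to the constant. Combining the theorem with Lemmas \ref{Dense} and \ref{Sch}, we obtain the following two consequences.

\begin{Corollary}\label{CorDense}
For every $n$-dimensional polytope $P_0$ there is a constant $c'(P_0)$ with the following property. If $P$ is any dilate of $P_0$ and $A$ is $\rho$-dense in $P$, then $\reg(K[S])<c'(P_0)\rho^n$.
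\end{Corollary}

\begin{Corollary}\label{CorSch}
We always have $\reg(K[S])<n(n+1)(n+2)\Lambda(A)^2$. If $P$ is a simplex, then
$$\reg(K[S])<\frac{2(n+1)}{n!}\,\varepsilon(A)^n\deg(X).$$
\end{Corollary}

For monomial projections of Veronese varieties the bound has a purely algebraic form.

\begin{Corollary}\label{CorVer}
Let $I\subset K[t_0,\ldots,t_n]$ be an ideal generated by monomials of degree $D$, among them $t_0^D,\ldots,t_n^D$. Let $R$ be the standard graded $K$-algebra generated by these monomials. Put $\lambda:=\reg(I)-D$, so that $D+\lambda$ is the least degree in which $I$ contains all monomials. Then
$$\reg(R)<2(n+1)\binom{\lambda+n}{n}.$$
\end{Corollary}

\begin{proof}
Let $S\subset\Nset^{n+1}$ be generated by the exponents of the given monomials. After a linear change of coordinates it is a semigroup of the kind considered above, and $P$ is a simplex. In the original coordinates, let $W$ be the set of exponents of all monomials of degree $\lambda$. An element of $W+\overline S$ is the exponent of a monomial of degree $hD+\lambda$ for some $h\in\Nset$. We can divide this monomial $h$ times by generators of $I$, and a monomial of degree $\lambda$ remains. Hence $W$ is a gap set, and Theorem \ref{Main} applies.
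\end{proof}

For $n=1$, the number $\lambda$ in this corollary is the largest gap $\lambda_{\max}$.

\section{Examples and application to sumsets}\label{Appl}

The first example shows that the product $\kappa(P)\gamma(A)$ in Theorem \ref{Main}\((ii)\) is the correct order of magnitude.

\begin{Example}\label{Ex1}
For all integers $n,j,k\ge2$ there is a set $A\subset\Zset^n$ with
$$\kappa(P)=k,\qquad\gamma(A)\le3j,\qquad\reg(K[S])\ge jk.$$

First let $n=2$. Consider the trapezoid $P=\{0\le y\le k-1,\ 0\le x\le2j(y+1)\}$. Each of its two non-parallel sides gives the ratio $k$, so $\kappa(P)=k$. Let
$$A:=\big(P\cap(2j\Zset\times\Zset)\big)\cup\{a,a'\},\qquad a:=(1,k-1),\quad a':=(2jk-1,k-1).$$
The trapezoid $\Gamma=\{0\le y\le1,\ 0\le x\le2j(y+1)\}$ has area $3j$. A point $(x,y)\in P+\Gamma$ satisfies $0\le y\le k$ and $0\le x\le2j(y+2)$. Put
$$y_0:=\min\{\lfloor y\rfloor,k-1\},\qquad x_0:=2j\min\{\lfloor x/2j\rfloor,y_0+1\}.$$
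Then $(x_0,y_0)\in A$ and $(x-x_0,y-y_0)\in\Gamma$. Thus (\ref{EG}) holds, and $\gamma(A)\le3j$.

The only points of $A$ with $y=0$ are $f:=(0,0)$ and $f':=(2j,0)$. We have the relation
\begin{equation}\label{ERel}
ja+(jk-1)f'=ja'+(jk-1)f.
\end{equation}
Consider any way of writing this point as a sum of $jk+j-1$ elements of $A$, with $i$ copies of $a$ and $i'$ copies of $a'$. The first coordinate gives $i-i'\equiv j\pmod{2j}$, and the second gives $i+i'\le j$. Hence $(i,i')$ is $(j,0)$ or $(0,j)$, and all other summands are $f$ or $f'$. So the two sides of (\ref{ERel}) are the only such representations. They have no common summand, whence the corresponding binomial is a minimal generator of the toric ideal. Therefore $\reg(K[S])\ge jk+j-2\ge jk$.

For $n>2$, take $A\times\{0,1\}^{n-2}$ and $\Gamma\times[0,1]^{n-2}$. This changes neither $\kappa(P)$ nor $\vol(\Gamma)$. The relation (\ref{ERel}) lies on a face of the new polytope, so it still gives a minimal generator.
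\end{Example}

\begin{Remark}
One might try instead to measure the gaps of $A$ by the volumes of the simplices in a triangulation of $P$ with vertices in $A$. This does not work. Take $n=2$ and $j=1$ in the above construction. Then $P$ has such a triangulation into triangles of area $1$, while (\ref{ERel}) gives a minimal generator of arbitrarily large degree $k$.
\end{Remark}

The second example shows that the exponent $n$ in Corollaries \ref{CorDense} and \ref{CorVer} cannot be lowered. It also shows that Theorem \ref{Main}\((i)\) is optimal up to a factor depending only on $n$.

\begin{Example}\label{Ex2}
Let $s\ge1$ be an integer. The numbers $k_i:=1+i\,n!\,s$, where $1\le i\le n$, are pairwise coprime. Put $m:=k_1\cdots k_n$ and $a:=(1,\ldots,1)$. For an integer $D\ge nm+2$, let $P=\{x\in\Rset^n_{\ge0}\mid\sum x_i\le D\}$. Let $A$ consist of $a$, the points of $P$ in $k_1\Zset\times\cdots\times k_n\Zset$, and the lattice points of $P$ with $\sum x_i>nm$.

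On a face of $P$ containing the origin, we can round each coordinate $x_i$ down to a multiple of $k_i$. On the other faces, all lattice points belong to $A$. Hence $A$ is $\rho$-dense with $\rho=\sqrt n\,k_n$. For fixed $n$ we have $\rho=O(s)$. By Lemma \ref{Dense}, $\gamma(A)=O(s^n)$, and $\lambda=O(s)$ in the notation of Corollary \ref{CorVer}.

Write $(m-1)a$ as a sum of $m-1$ elements of $A$, with $i$ copies of $a$. No summand has coordinate sum larger than $nm$. So $m-1-i$ is divisible by all of $k_1,\ldots,k_n$, which forces $i=m-1$. In particular no vertex of $P$ occurs. Thus $K[S]$, as a finite module over the polynomial ring generated by the vertices of $P$, has a minimal generator of degree $m-1$. Hence $\reg(K[S])\ge m-1\ge s^n$.
\end{Example}

We finish with the application to sumsets. By Khovanskii's theorem \cite{Kh}, $\sharp(hA)$ is a polynomial in $h$ for large $h$. For a vertex $v$ of $P$, let $\langle A-v\rangle\subseteq\Zset^n$ be the semigroup generated by $A-v$. Granville and Shakan \cite{GS} showed that
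\begin{equation}\label{EStr}
hA=hP\cap\bigcap_{v\text{ vertex of }P}\big(hv+\langle A-v\rangle\big)
\end{equation}
for large $h$. This extends the description of $hA$ in Nathanson's structure theorem to higher dimension. The effective thresholds for these two statements in \cite{CG,GSW,GSmW} grow at least in proportion to $\vol(P)$. The following result replaces the volume of $P$ by the gap volume. For $n=1$ it corresponds, up to the constant, to the bound on the sumsets regularity in \cite[Section 5]{HT}.

\begin{Proposition}\label{Sumset}
Let $h\ge(n+1)\theta(P)\mu(A)$. Then $\sharp(hA)$ is given by the Khovanskii polynomial, and (\ref{EStr}) holds. In particular, this is true for all $h\ge(n+1)\theta(P)\gamma(A)$. In the situation of Corollary \ref{CorDense}, it is true for all $h\ge c'(P_0)\rho^n$.
\end{Proposition}

\begin{proof}
Let $M$ be as in Lemma \ref{Cycle}, so that $h\ge(n+1)M$. We have $\sharp(hA)=\dim_KK[S]_h$. By Theorem \ref{Van}, all local cohomology modules of $K[S]$ vanish in degree $h$. By the Grothendieck--Serre formula, the Hilbert function agrees with the Hilbert polynomial at $h$.

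The inclusion $\subseteq$ in (\ref{EStr}) is clear. Let $x$ belong to the right hand side, and put $b:=(x,h)\in C$. By Carath\'eodory's theorem, $b$ is a non-negative combination of at most $n+1$ vertices of $P$. The coefficients add up to $h$, so $b-Mv\in C$ for some vertex $v$. Since $x-hv\in\langle A-v\rangle$, we have $b+tv\in S$ for large $t$. By (\ref{EPeel}), $b\in S$, that is $x\in hA$.

The last two statements follow from Lemmas \ref{MuGamma} and \ref{Dense}, as for the regularity.
\end{proof}

We do not know whether the exponent $2$ in Corollary \ref{CorSch} can be replaced by $1$ for polytopes of arbitrary shape.

\begin{thebibliography}{99}

\bibitem{AKM} R. L. Adler, B. Kitchens, M. Martens, C. Pugh, M. Shub and C. Tresser, \emph{Convex dynamics and applications}, Ergodic Theory Dynam. Systems 25 (2005), 321--352.

\bibitem{BF} J. Beck and T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. 3 (1981), 1--8.

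\bibitem{Bj} A. Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CH} G. Caviglia and K. Hilmer, \emph{Bounds for regularity of toric varieties in terms of multiplicity}, arXiv:2610.03368.

\bibitem{CG} M. J. Curran and L. Goldmakher, \emph{Khovanskii's theorem and effective results on sumset structure}, arXiv:2009.02140.

\bibitem{GGG} I. Garc\'ia-Marco, P. Gimenez and M. Gonz\'alez-S\'anchez, \emph{Castelnuovo--Mumford regularity of toric varieties with at most one singular point}, arXiv:2603.18162.

\bibitem{GS} A. Granville and G. Shakan, \emph{The Frobenius postage stamp problem, and beyond}, Acta Math. Hungar. 161 (2020), 700--718.

\bibitem{GSW} A. Granville, G. Shakan and A. Walker, \emph{Effective results on the size and structure of sumsets}, arXiv:2105.09181.

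\bibitem{GSmW} A. Granville, J. Smith and A. Walker, \emph{Improved stability for the size and structure of sumsets}, arXiv:2406.03275.

\bibitem{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983), 491--506.

\bibitem{HH} J. Herzog and T. Hibi, \emph{Castelnuovo--Mumford regularity of simplicial semigroup rings with isolated singularity}, Proc. Amer. Math. Soc. 131 (2003), 2641--2647.

\bibitem{HS} L. T. Hoa and J. St\"uckrad, \emph{Castelnuovo--Mumford regularity of simplicial toric rings}, J. Algebra 259 (2003), 127--146.

\bibitem{HT} L. T. Hoa and D. Q. Tien, \emph{New bounds on Castelnuovo--Mumford regularity of monomial curves and application to sumsets}, arXiv:2604.20189.

\bibitem{Is} M.-N. Ishida, \emph{The local cohomology groups of an affine semigroup ring}, in: Algebraic Geometry and Commutative Algebra, Vol. I, Kinokuniya, 1988, 141--153.

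\bibitem{Kh} A. G. Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. 26 (1992), 276--281.

\bibitem{Lv} S. L'vovsky, \emph{On inflection points, monomial curves, and hypersurfaces containing projective curves}, Math. Ann. 306 (1996), 719--735.

\bibitem{MP} J. McCullough and I. Peeva, \emph{Counterexamples to the Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. 31 (2018), 473--496.

\bibitem{PS} I. Peeva and B. Sturmfels, \emph{Syzygies of codimension 2 lattice ideals}, Math. Z. 229 (1998), 163--194.

\bibitem{Sc} R. Schneider, \emph{A measure of convexity for compact sets}, Pacific J. Math. 58 (1975), 617--625.

\bibitem{Th} H. Thomas, \emph{Bounding the degrees of generators of a homogeneous dimension 2 toric ideal}, arXiv:math/0204254.

\bibitem{TH} N. V. Trung and L. T. Hoa, \emph{Affine semigroups and Cohen--Macaulay rings generated by monomials}, Trans. Amer. Math. Soc. 298 (1986), 145--167.

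\end{thebibliography}

\end{document}
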